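\documentclass[english]{article}
\usepackage{amssymb,amsthm,amsmath,babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\crdeg}{crdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\noindent
{\Large Linear bounds for the onset of growth of Betti numbers over complete intersections}

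\bigskip
\noindent
{\textsl{Claude. Autonomous unpublished manuscript}}

\bigskip
\noindent
{\small {\bf Abstract}\\
Over a complete intersection, an unbounded sequence of Betti numbers is eventually strictly increasing. We determine how late the increase can begin. Avramov and Buchweitz gave a bound for modules of complexity two. We prove a bound in every complexity $d\geq 2$, for all modules of finite complete intersection dimension. It is linear in $d-1$ initial Betti numbers, does not otherwise involve the ring, and is optimal up to a factor depending on $d$. The proof estimates differences of Hilbert functions of torsion-free modules. It avoids the critical degree, which admits no linear bound when $d$ is large.}

\section*{Introduction}
Let $R$ be a Noetherian local ring with residue field $k$ and let $M\neq 0$ be a finitely generated $R$-module. The Betti numbers $\beta_n=\beta_n^R(M)=\dim_k\Ext^n_R(M,k)$ are the ranks of the modules in its minimal free resolution. When $R$ is a complete intersection, their behaviour for large $n$ is well understood. Gulliksen \cite{Gu} showed that they are given by two polynomials, one for each parity of $n$. Eisenbud \cite{Ei} showed that they are eventually constant if they are bounded. Avramov, Gasharov and Peeva \cite{AGP} showed that otherwise they are eventually strictly increasing.

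The last theorem does not say where the increase begins. This point cannot be bounded in terms of $R$ alone: the resolution of a high cosyzygy of a module starts with a long run of decreasing Betti numbers. The problem is therefore to bound it by data from the beginning of the resolution. Set $g=\depth R-\depth M$. For modules of complexity two, Avramov and Buchweitz \cite[Section 7]{AB} obtained
\begin{equation}\tag{A}\label{old}
\beta_{n+1}>\beta_n\qquad\text{for all } n>g+\max\{2\beta_g-1,\,2\beta_{g+1}\}.
\end{equation}
To our knowledge, no bound of this kind has been published for any higher complexity. We prove that in every complexity $d\geq 2$ one has
\begin{equation}\tag{B}\label{new}
\beta_n>\beta_{n-1}\qquad\text{for all } n\geq g+2^{d-1}(d^2-1)(\beta_g+\ldots+\beta_{g+d-2}).
\end{equation}
For $d\geq 3$ the differences $\beta_n-\beta_{n-1}$ also increase strictly in this range, along each parity. For $d=2$ the range can be enlarged to $n\geq g+2\beta_g$, which removes $\beta_{g+1}$ from \eqref{old}.

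We recall the notions involved; see \cite{AGP} and \cite[Chapter 9]{Av} for more. The {\em complexity} $\cx_RM$ is the least integer $d\geq 0$ such that $\beta_n=O(n^{d-1})$. A {\em quasi-deformation of codimension $c$} consists of a flat local homomorphism $R\to R'$ and a presentation $R'=Q/(f_1,\ldots,f_c)$, where $Q$ is local and $f_1,\ldots,f_c$ is a regular sequence. The module $M$ has {\em finite CI-dimension} if $\pd_Q(M\otimes_RR')<\infty$ for some quasi-deformation; in that case $g\geq 0$. Every finitely generated module over a complete intersection has this property, and we prove \eqref{new} for all modules that have it. Finally, let $G$ be the minimal free resolution of $M$. The {\em critical degree} $\crdeg_RM$ is the least $s$ for which $G$ has a chain endomorphism, of some degree $-q<0$, that maps $G_{n+q}$ onto $G_n$ for all $n>s$.

In complexity at least two the Betti numbers increase strictly beyond the critical degree, and \eqref{old} comes from a bound on this invariant. That route cannot lead to \eqref{new}. We shall see that for large $d$ the critical degree can exceed a high power of $\beta_g+\ldots+\beta_{g+d-2}$. Like Avramov and Buchweitz, we compute $\Ext_R(M,k)$ as the homology of a differential on a free module over the polynomial ring of cohomology operators. We then estimate the Hilbert function of the image of the differential, in a range where it need not yet agree with its Hilbert polynomial.

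The paper has two sections. The first contains the estimate for Hilbert functions (Proposition \ref{diff}). In the second we apply it to resolutions (Theorem \ref{main}), deduce \eqref{new} (Corollary \ref{main2}), and give examples showing that a linear bound is best possible and that the critical degree does not satisfy one.

\section{Torsion-free modules}
In this section $k$ is any field, polynomial rings over $k$ have the standard grading, and modules are graded and finitely generated. We write $h_N(u)=\dim_kN_u$ and $\Delta h(u)=h(u)-h(u-1)$. For $e\geq 1$ and $u\geq 0$ we let
$$s_e(u)=\binom{u+e-1}{e-1}$$
be the number of monomials of degree $u$ in $e$ variables. It is a non-decreasing function of $u$.

The first lemma is a known weak form of Macaulay's theorem; see Boij and Smith \cite{BoS}. We include its short proof.

\begin{lemma}\label{mac}
Let $N$ be a module over $k[X_1,\ldots,X_e]$, with $e\geq 2$, generated in degrees $\leq 0$. Then
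$$\frac{\Delta h_N(u)}{s_{e-1}(u)}\leq\frac{h_N(u)}{s_e(u)}\qquad\text{for all }u\geq 0.$$
\end{lemma}
\begin{proof}
Since $s_{e-1}(u)/s_e(u)=(e-1)/(u+e-1)$, the assertion is equivalent to
\begin{equation}\label{count}
u\,h_N(u)\leq(u+e-1)\,h_N(u-1).
\end{equation}
This is trivial for $u=0$, so let $u\geq 1$. The module $N_{\geq 0}$ has a filtration whose factors are cyclic and generated in degree $0$. By additivity and passage to initial ideals, we may assume that $N$ is the quotient of the polynomial ring by a monomial ideal $I$.

Consider the pairs $(X^\nu,i)$ with $X^\nu\notin I$ of degree $u-1$ and $1\leq i\leq e$, and give such a pair the weight $\nu_i+1$. The total weight is the right-hand side of \eqref{count}. A monomial $X^\mu\notin I$ of degree $u$ equals $X^\nu X_i$ for one pair for each $i$ with $\mu_i>0$. These pairs have total weight $\sum_i\mu_i=u$, and \eqref{count} follows.
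\end{proof}

From now on $S$ is a polynomial ring over $k$ in $d\geq 2$ variables.

\begin{definition}
Let $w\geq 0$ be an integer. An $S$-module is {\em $w$-confined} if it is generated in degrees $\leq 0$ and is a graded submodule of a free module with a basis in degrees $\geq -w$.
\end{definition}

\begin{proposition}\label{diff}
Let $N$ be a $w$-confined $S$-module of rank $r$, and let $j\in\{1,2\}$ with $j<d$. If $u+w\geq(d-1)w(r+1)$, then $u\geq 0$ and
$$\Delta^jh_N(u)<(r+1)\,s_{d-j}(u).$$
\end{proposition}
\begin{proof}
The inequality $u\geq0$ holds because $d\geq 2$. The projection of the ambient free module onto a suitable set of $r$ coordinates is injective on $N$. Hence $h_N(u)\leq r\,s_d(u+w)$. Moreover
$$\frac{s_d(u)}{s_d(u+w)}=\prod_{l=1}^{d-1}\Bigl(1-\frac{w}{u+w+l}\Bigr)\geq 1-\frac{(d-1)w}{u+w+1}>\frac{r}{r+1}.$$
Together with Lemma \ref{mac}, this gives
\begin{equation}\label{first}
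\frac{\Delta h_N(u)}{s_{d-1}(u)}\leq\frac{h_N(u)}{s_d(u)}<r+1,
\end{equation}
which is the case $j=1$.

For $j=2$ let $\ell$ be a non-zero linear form. Since $N$ is torsion-free, $\Delta h_N$ is the Hilbert function of $N/\ell N$. This module is generated in degrees $\leq 0$ over a polynomial ring in $d-1\geq 2$ variables. Lemma \ref{mac} yields $\Delta^2h_N(u)/s_{d-2}(u)\leq\Delta h_N(u)/s_{d-1}(u)$, and we conclude by \eqref{first}.
\end{proof}

Neither the number of generators of $N$ nor the degrees of its relations appear in the proposition. This is what makes a linear bound possible in the next section.

\section{Bounds for the onset of growth}
Let $Q$ be a local ring with infinite residue field $k$, let $f_1,\ldots,f_c$ be a regular sequence with $c\geq1$, and let $R=Q/(f_1,\ldots,f_c)$. Let $M$ be a finitely generated $R$-module with $\pd_QM<\infty$, and set $P(t)=\sum_n\beta_n^R(M)t^n$. We write $S=k[\chi_1,\ldots,\chi_c]$ for the ring of cohomology operators. The space $S_m$ of forms of degree $m$ has cohomological degree $2m$. We use three known results.

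\begin{itemize}
\item[(i)] (\cite{Gu}, \cite{Ei}; see \cite[Section 9.1]{Av}.) The module $\Ext_R(M,k)$ is finitely generated over $S$. The operators $\chi_i$ are induced by chain endomorphisms of degree $-2$ of a free resolution. They are defined for any complex of free $R$-modules and commute with chain maps up to homotopy.

\item[(ii)] (\cite{Sh}, \cite[Section 7]{Ei}; see also \cite{AB}.) Let $V_i=\Ext^i_Q(M,k)$ and
$$D^n=\bigoplus_{2m+i=n}S_m\otimes_kV_i.$$
There is an $S$-linear differential $\partial\colon D^n\to D^{n+1}$ with $H^n(D)\cong\Ext^n_R(M,k)$ and $\partial(V_i)\subseteq\bigoplus_{l<i}S\otimes_kV_l$. One obtains it by applying $\Hom_R(-,k)$ to the Eisenbud--Shamash resolution built from the minimal $Q$-free resolution of $M$.

\item[(iii)] (\cite[Theorem 7.3]{AGP}.) If the Betti numbers of $M$ over $R$ are unbounded, then they are eventually strictly increasing.
\end{itemize}

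We need two lemmas. The first is implicit in the description of Poincar\'e series in \cite[Section 8]{AGP}, and the second is standard.

\begin{lemma}\label{positive}
If $\cx_RM=d\geq 2$, then the coefficient of $t^n$ in the series $(1-t)(1-t^2)^{d-2}P(t)$ is positive for $n\gg0$.
\end{lemma}
\begin{proof}
By (i), and since $k$ is infinite, some form in $S_1$ acts injectively on $\Ext^n_R(M,k)$ for all $n\geq n_0$, say. The corresponding endomorphism of the minimal resolution $G$ maps $G_{n+2}$ onto $G_n$ for $n\geq n_0$, by Nakayama's Lemma. The kernels of these maps form a minimal free resolution of a module $L$, which is the kernel of a surjection between two syzygies of $M$. Thus $\pd_QL<\infty$ and
$$\beta_i^R(L)=\beta^R_{n_0+i+2}(M)-\beta^R_{n_0+i}(M)\qquad\text{for all } i\geq 0.$$
After $d-2$ such steps we find that the coefficients of $(1-t^2)^{d-2}P(t)$ are eventually, up to a shift, the Betti numbers of an $R$-module of finite projective dimension over $Q$. They are unbounded, for otherwise $\beta_n^R(M)=O(n^{d-2})$. Now (iii) applies.
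\end{proof}

\begin{lemma}\label{ranks}
Let $v_i=\dim_kV_i$.
\begin{itemize}
\item[\rm(a)] One has $\sum_iv_it^i=(1+t)\rho(t)$ for a polynomial $\rho(t)=\sum_i\rho_it^i$ with $0\leq\rho_i\leq v_i$, and $\rho_i=0$ for $i\geq\pd_QM$.
\item[\rm(b)] One has $v_i\leq\sum_{j=0}^i\binom{c}{i-j}\beta_j^R(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
The minimal $Q$-free resolution $F$ of $M$ becomes split exact after inverting $f_1$. For (a), let $\rho_i$ be the rank of $F_{i+1}\to F_i$ at a prime not containing $f_1$. Part (b) follows from the spectral sequence $\Tor^R_j(M,\Tor^Q_l(R,k))\Rightarrow\Tor^Q_{j+l}(M,k)$, because $\dim_k\Tor_l^Q(R,k)=\binom cl$.
\end{proof}

We first treat the case in which the number of operators equals the complexity.

\begin{theorem}\label{main}
Assume that $c=\cx_RM=d\geq 2$ and that $\pd_QM\leq d$. Let $v=v_{d-2}+v_{d-4}+\ldots$ and $\beta_n=\beta_n^R(M)$. Then, for all $n\geq(d^2-1)(v+1)$,
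\begin{align}
\beta_n&>\beta_{n-1},\label{growth}\\
\beta_n-\beta_{n-1}&>\beta_{n-2}-\beta_{n-3}\qquad\text{if }d\geq 3.\label{convex}
\end{align}
If $d=2$, then \eqref{growth} holds for all $n\geq 2\beta_0$.
\end{theorem}

\begin{proof}
Let $C(t)=\sum_n\dim_k\partial(D^n)\,t^n$. By (ii) we have
$$\beta_n=\dim_kD^n-\dim_k\partial(D^n)-\dim_k\partial(D^{n-1}),$$
so that $P(t)=(1+t)\bigl(\rho(t)/(1-t^2)^d-C(t)\bigr)$. For $1\leq j<d$ we obtain
\begin{equation}\label{series}
(1-t)(1-t^2)^{j-1}P(t)=\frac{\rho(t)}{(1-t^2)^{d-j}}-(1-t^2)^jC(t).
\end{equation}
Denote the coefficient of $t^n$ in this series by $\gamma_j(n)$. The inequalities \eqref{growth} and \eqref{convex} say that $\gamma_1(n)>0$ and $\gamma_2(n)>0$.

We treat each parity separately; all congruences below are modulo $2$. Fix $\varepsilon\in\{0,1\}$ and put $w=\lfloor(d+\varepsilon)/2\rfloor$. Write the integers $n\equiv\varepsilon$ as
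$$n=2(u+w)-\varepsilon,$$
and define a module $N$ over the standard graded ring $S$ by $N_u=\partial(D^n)$. Let $r$ be its rank and let $\sigma=\sum_{i\equiv\varepsilon}\rho_i$. We shall prove three statements:
\begin{gather}
N\text{ is $w$-confined};\label{one}\\
r+1\leq\sigma;\label{two}\\
r\leq v,\quad\text{and}\quad r+1\leq v\ \text{ if }\ \varepsilon\equiv d.\label{three}
\end{gather}

\noindent
{\em Proof of \eqref{one}:}\\
The module $N$ is generated by the spaces $\partial(V_i)$ with $i\equiv\varepsilon$ and $i\leq d$. They lie in degree $(i+\varepsilon)/2-w\leq 0$. On the other hand, $N$ is a submodule of the free module whose component of degree $u$ is $D^{n+1}$. This free module is generated by the $V_i$ with $i\equiv1-\varepsilon$, placed in degree $(i+\varepsilon-1)/2-w$. Since $i\geq1-\varepsilon$, these degrees are at least $-w$.

\medskip
\noindent
{\em Proof of \eqref{two}:}\\
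For $u\geq0$, formula \eqref{series} reads
\begin{equation}\label{coefficient}
\gamma_j(n)=\sum_{i\equiv\varepsilon,\ i\leq d}\rho_i\,s_{d-j}\Bigl(u+w-\frac{i+\varepsilon}{2}\Bigr)-\Delta^jh_N(u).
\end{equation}
Take $j=d-1$ and $u\gg0$. Then $s_1=1$ and $\Delta^{d-1}h_N(u)=r$, so $\gamma_{d-1}(n)=\sigma-r$. This integer is positive by Lemma \ref{positive}.

\medskip
\noindent
{\em Proof of \eqref{three}:}\\
Suppose $\varepsilon\equiv d$. Since $\rho_d=0$, Lemma \ref{ranks}(a) gives $\sigma\leq v$, and $r+1\leq v$ follows from \eqref{two}. Suppose $\varepsilon\not\equiv d$. Then $N$ is generated by spaces $\partial(V_i)$ with $i\leq d-1$. By (ii) these lie in $S\otimes_k(V_{d-2}\oplus V_{d-4}\oplus\ldots)$, which has rank $v$.

\medskip
We can now finish. Let $j\in\{1,2\}$ with $j<d$, and assume that
\begin{equation}\label{range}
n+\varepsilon\geq2(d-1)w(r+1).
\end{equation}
By \eqref{one}, Proposition \ref{diff} applies and gives $u\geq0$ and $\Delta^jh_N(u)<(r+1)s_{d-j}(u)$. Each argument of $s_{d-j}$ in \eqref{coefficient} is at least $u$, and the $\rho_i$ are non-negative. Hence, by \eqref{two},
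$$\gamma_j(n)>(\sigma-r-1)\,s_{d-j}(u)\geq0.$$
Since $2w\leq d+1$ and $r\leq v$, condition \eqref{range} holds whenever $n\geq(d^2-1)(v+1)$.

If $d=2$, then $w=1$ and $v=v_0=\beta_0$. By \eqref{three}, condition \eqref{range} holds for even $n\geq2\beta_0$ and for odd $n\geq2\beta_0+1$.
\end{proof}

The general case follows by the usual reductions.

\begin{corollary}\label{main2}
Let $R$ be any Noetherian local ring and let $M$ be a finitely generated $R$-module of finite CI-dimension and of complexity $d\geq2$. Set $g=\depth R-\depth M$ and $b=\beta_g+\ldots+\beta_{g+d-2}$. Then \eqref{growth} and \eqref{convex} hold for all
$$n\geq g+2^{d-1}(d^2-1)\,b.$$
If $d=2$, then \eqref{growth} holds for all $n\geq g+2\beta_g$.
\end{corollary}
\begin{proof}
By \cite[Theorem 5.10]{AGP} there is a quasi-deformation $R\to R'\leftarrow Q$ of codimension exactly $d$ with $\pd_Q(M\otimes_RR')<\infty$. After a further flat local extension, the residue field of $Q$ is infinite. Flat local extensions change neither the Betti numbers nor $g$, so we may assume that $R=R'$.

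The $g$-th syzygy of $M$ over $R$ has complexity $d$, finite projective dimension over $Q$, and depth at least $\depth R$. By the Auslander--Buchsbaum formula its projective dimension over $Q$ is at most $d$. Thus Theorem \ref{main} applies to it.

By Lemma \ref{ranks}(b), the number $v$ attached to this syzygy is at most a linear combination of $\beta_g,\ldots,\beta_{g+d-2}$. Each coefficient is a sum of binomial coefficients $\binom dl$, over distinct $l\leq d-2$ of one parity, and so is at most $2^{d-1}-1$. As $b\geq1$, we get $v+1\leq2^{d-1}b$.
\end{proof}

\begin{corollary}
Let $R$ be an Artinian complete intersection of embedding dimension $c$, and let $M$ be an $R$-module of finite length $\lambda$ with unbounded Betti numbers. Then $\beta_n>\beta_{n-1}$ for all $n\geq8^{c-1}c^2\lambda$.
\end{corollary}
\begin{proof}
By \cite{Ta} one has $\beta_j^R(k)=s_c(j)$, so $\beta_j\leq\lambda\,s_c(j)$. Hence $2\leq d\leq c$ and $b\leq\lambda\binom{2c-2}{c}\leq4^{c-1}\lambda$. Apply Corollary \ref{main2} with $g=0$.
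\end{proof}

In particular, this applies to the numbers $\dim_kH_n(A,M)$, where $A$ is a finite abelian $p$-group of rank $c$ and $M$ is a representation of dimension $\lambda$ over a field $k$ of characteristic $p$.

Our two examples use a mapping cone construction of the kind employed by Avramov and Iyengar \cite{AI}.

\begin{remark}\label{cone}
Let $k$ be an infinite field, let $R=k[x_1,\ldots,x_d]/(x_1^2,\ldots,x_d^2)$, and let $T$ be the minimal free resolution of $k$. By \cite{Ta} we have $\rank T_n=s_d(n)$, and $\Ext_R(k,k)\cong S\otimes_k\Lambda$ as an $S$-module, where $\Lambda$ has Hilbert series $(1+t)^d$.

Let $\varphi\colon S(-\delta)^p\to S^q$ be a matrix of forms of degree $\delta\geq1$, with $p>q$. Substituting the endomorphisms from (i) into its transpose gives a chain map $T^q\to\Sigma^{2\delta}T^p$ that induces $\varphi\otimes\Lambda$ in cohomology. Its cone $X$ has terms $X_n=T^p_{n-2\delta}\oplus T^q_{n-1}$ and has no homology above degree $2\delta$. With $E^n=H^n(\Hom_R(X,k))$, there are exact sequences
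\begin{equation}\label{les}
0\to(\Coker\varphi\otimes\Lambda)^{n-1}\to E^n\to(\Ker\varphi\otimes\Lambda)^n\to0,
\end{equation}
compatible with the action of $S$. Here the superscripts are cohomological degrees.

Replace $X$ by a homotopy equivalent minimal complex. Its part in degrees $\geq2\delta$ is, up to a shift, the minimal resolution of a module $M_\varphi$. Thus $\Ext_R^n(M_\varphi,k)\cong E^{n+2\delta}$ for $n\geq0$, again compatibly with $S$. Since $\Ker\varphi$ has positive rank, $M_\varphi$ has complexity $d$. For this module $g=0$, and the ranks of the $X_n$ give
\begin{equation}\label{size}
b\leq(d-1)\bigl(p\,s_d(d)+q\,s_d(2\delta+d)\bigr).
\end{equation}
\end{remark}

\begin{example}
{\em For every $d\geq2$, the linear dependence on $b$ in Corollary \ref{main2} cannot be improved.}

Take $\delta=1$, $q=2i$ and $p=q+d-1$. Let row $a$ of $\varphi$ have the entries $\chi_1,\ldots,\chi_d$ in columns $a,\ldots,a+d-1$, and zeros elsewhere. The maximal minors vanish only at the origin, so the Buchsbaum--Rim complex of $\varphi$ is exact \cite[Section A2.6]{Ei2}. In particular, $\Ker\varphi$ is generated in degree $q+1$. In degree $m\geq0$, the dimension of the target of $\varphi$ minus that of its source is $(q-m)s_{d-1}(m)$. Hence $\varphi$ is injective in degrees $\leq q$, bijective in degree $q$, and surjective from there on. By \eqref{les}, $\beta_n(M_\varphi)$ is the coefficient of $t^{n+2}$ in
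$$(1+t)^d\Bigl(\sum_{0\leq m<q}(q-m)s_{d-1}(m)\,t^{2m+1}+\sum_{m>q}(m-q)s_{d-1}(m)\,t^{2m}\Bigr).$$
The term $m=i$ shows that $\beta_{q-1}\geq i\,s_{d-1}(i)$. Only terms with $0<q-m\leq d$ contribute to $\beta_{2q-2}$, so
$$\beta_{2q-2}\leq2^dd\,s_{d-1}(2i)\leq4^{d-1}d\,s_{d-1}(i).$$
For $i>4^{d-1}d$ it follows that $\beta_n<\beta_{n-1}$ for some $n\geq q$. By \eqref{size}, $b$ is at most $q$ times a constant depending only on $d$.
\end{example}

\begin{example}
{\em For large $d$, the Betti numbers can start to increase long before the critical degree.}

We use the ideals of Mayr and Meyer \cite{MM}, in the homogeneous form given by Bayer and Stillman \cite{BS2}. They provide a constant $\alpha>1$ with the following property: for every large $d$ and every $\delta$ large with respect to $d$, some homogeneous ideal $I\subset S$ generated in degrees $\leq\delta$ satisfies $\reg(S/I)\geq\delta^{\alpha^d}$. By the regularity criterion of \cite{BS1}, adding a suitable number of general linear forms to $I$ gives an ideal $J$ with $H^0_{S_+}(S/J)_m\neq0$ for $m=\reg(S/I)$.

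Let $\varphi$ be the row formed by a basis of $J_\delta$, so that $q=1$ and $2\leq p\leq s_d(\delta)$. Its cokernel agrees with $S/J$ in degrees $\geq\delta$. By \eqref{les}, the finite-dimensional module $H^0_{S_+}(\Ext_R(M_\varphi,k))$ is non-zero in cohomological degree $2m+1-2\delta$. A chain endomorphism of negative degree preserves this submodule by (i), and therefore kills its top component. It follows that, for large $\delta$,
$$\crdeg_RM_\varphi\geq2m+1-2\delta\geq\delta^{\alpha^d}.$$
On the other hand, \eqref{size} gives $b=O(\delta^{d-1})$ for fixed $d$. Thus the critical degree is at least a constant times $b^{\alpha^d/(d-1)}$, while the Betti numbers increase strictly from degree $2^{d-1}(d^2-1)b$ on.
\end{example}

\end{document}
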